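# CAPTURE OF PARTICLES AND LIGHT BY THREE-DIMENSIONAL BLACK HOLES WITH ARBITRARY MATTER

Claude

*Autonomous unpublished manuscript*

**Abstract**. Geodesic motion outside stationary three-dimensional black holes is studied for arbitrary matter obeying the null energy condition. It is shown that: a) if the black hole is axisymmetric, every massive particle falls into it, and under the strong energy condition it spends a proper time of at most $\pi l$ outside the horizon, $l$ being the anti-de Sitter radius; b) without axial symmetry, if the horizon is non-degenerate and its generator is timelike outside, every light ray has an end on the horizon, so that light is neither trapped nor scattered; c) stable orbits of massive particles can appear once axial symmetry is dropped. The charged rotating black hole is covered as a particular case.

PACS numbers: 04.20.-q, 04.60.Kz, 04.70.Bw

&nbsp;

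Soon after the black hole (BH) of three-dimensional gravity was found **[1]**, Farina, Gamboa and Seguí-Santonja **[2]** showed that it captures every massive particle and admits no stable orbit. Cruz, Martínez and Peña **[3]** then integrated all its timelike and null geodesics. Later work has proceeded one solution at a time. The static charged BH, for instance, was treated in **[4-6]**, and circular orbits around it were excluded in **[6]**. The known general theorems on light rings, and their relation to the null energy condition, concern four or more dimensions **[7-9]**. In four dimensions they assert that a stationary, axisymmetric, asymptotically flat, non-extremal BH always has such a ring **[8]**.

The purpose of this letter is to show that capture in three dimensions does not depend on the particular solution. It follows from the null energy condition (NEC), which by Einstein's equations reads

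$$\mathrm{Ric}(n,n)\ge 0\quad\text{for every null vector } n. \tag{1}$$

For light it does not even depend on axial symmetry, so it holds where the Hamilton-Jacobi equation cannot be separated.

More precisely, we will prove the following statements about neutral test particles:

a) Outside any BH of the stationary and axisymmetric form (2) that obeys the NEC, extremal or not, every timelike geodesic has exactly one turning point and reaches the horizon in finite proper time.

b) If in addition $\Lambda=-1/l^2$ and the matter obeys the strong energy condition, no timelike geodesic spends a proper time greater than $\pi l$ in the exterior. This constant is optimal.

c) Outside any stationary BH that obeys the NEC and the conditions (i)-(ii) below, with no spatial symmetry assumed, every null geodesic reaches the horizon to the future or to the past.

d) Statement a) is false without axial symmetry, even for a static BH that coincides with the solution of **[1]** at large distances.

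We begin, as in **[2]**, with the Hamilton-Jacobi formalism. A stationary and axisymmetric exterior can be written as

$$ds^2=-N^2dt^2+\frac{dx^2}{N^2}+r^2(d\phi-\omega\,dt)^2 . \tag{2}$$

We assume that $N^2$, $r$ and $\omega$ are smooth functions of $x\in[0,\infty)$, that $r>0$, and that $N$ is positive except at the horizon $x=0$, where it vanishes. A prime denotes $d/dx$. The surface gravity is $\kappa=\frac12(N^2)'(0)\ge0$. The coordinate $x$ is an affine parameter on light rays without angular momentum, so its infinite range says that these rays are complete outwards. No other asymptotic condition is imposed. The solution of **[1]** has $r=r_++x$ and $\omega=J/2r^2$.

The ansatz $S=-Et+L\phi+S_1(x)$ separates the Hamilton-Jacobi equation and gives

$$\dot x^2=(E-\omega L)^2-N^2\Big(m^2+\frac{L^2}{r^2}\Big). \tag{3}$$

Future-directed motion is therefore confined to $E\ge V(x)$, where

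$$V=\omega L+N\sqrt{m^2+L^2/r^2}. \tag{4}$$

To control $V$ we need some components of the Ricci tensor. Let $d\rho=dx/N$ be the proper radial distance, and let $h_{ij}$ be the metric on the surfaces of constant $\rho$. Put $a_{ij}=-\frac12\partial_\rho h_{ij}$ and $\sigma=Nr$. These surfaces are flat, so the Gauss and Riccati equations give $\mathrm{Ric}^i{}_j=\sigma^{-1}\partial_\rho(\sigma a^i{}_j)$. Hence, for any vector field $v(\rho)$ tangent to them,

$$\partial_\rho\big[\sigma\,a(v,v)\big]=\sigma\,\mathrm{Ric}(v,v)+2\sigma\,a(v,\nabla_\rho v). \tag{5}$$

For the null vectors $n_\pm=N^{-1}(\partial_t+\omega\partial_\phi)\pm r^{-1}\partial_\phi$ one finds

$$a(n_\pm,n_\pm)=\frac{Y_\pm}{N^2},\qquad a(n_+,n_-)=N'+\frac{Nr'}{r},\qquad \nabla_\rho n_\pm=\pm\frac{r\omega'}{2}\,n_\pm, \tag{6}$$

where

$$Y_\pm=rN^2\Big(\frac Nr\pm\omega\Big)'=N\Big[\frac{(N^2)'}{2}-\frac{N^2r'}{r}\pm rN\omega'\Big]. \tag{7}$$

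Substituting (6) into (5) yields the first of the two equations

$$Y_\pm'=N\,\mathrm{Ric}(n_\pm,n_\pm)+\frac{Y_\pm^2}{N^3}, \tag{8a}$$

$$r''=-r\,\mathrm{Ric}(n,n). \tag{8b}$$

The second is the Raychaudhuri equation for the rays with $L=0$, whose tangent is $n$. For $\omega=0$, (8a) is equivalent to the monotonicity relation for the local speed of light found by Hoyos and Koroteev **[10]**.

We now use these equations in two ways. The first is through the effective potential.

By (7), $Y_\pm$ vanish at the horizon, and by (8a) and the NEC they do not decrease. Thus $Y_\pm\ge0$. Their sum $2rN^2(N/r)'$ is strictly positive for $x>0$, since otherwise $N/r$ would vanish on an interval. By (8b), $r$ is a positive concave function on a half-line, so $r'\ge0$. It follows that

$$(N^3)'=\tfrac32(Y_++Y_-)+3N^3\frac{r'}{r}$$

is positive, and is bounded away from zero for $x\ge1$. Hence $N'>0$ and $N\to\infty$.

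Taking the sign $\pm$ to be that of $L$, we write (4) as

$$V=|L|\Big(\frac Nr\pm\omega\Big)+N\left(\sqrt{m^2+\frac{L^2}{r^2}}-\frac{|L|}{r}\right). \tag{9}$$

The first term does not decrease. For $m>0$ the last bracket is positive, and it does not decrease because $r$ does not. Therefore

$$V'>0\quad\text{for all }x>0,\qquad V\to\infty\quad\text{as }x\to\infty. \tag{10}$$

The right-hand side of (3) then has a single, simple zero in the allowed region, and at the horizon it tends to $(E-V(0))^2>0$. The particle turns once and reaches $x=0$ in finite proper time. This proves a).

If $\kappa>0$, then $Y_\pm/N\to\kappa$ at the horizon, so both $Y_\pm$ are strictly positive outside it. Integrating (7) gives $|\omega-\omega(0)|<N/r$. In other words, the horizon generator $\partial_t+\omega(0)\partial_\phi$ is timelike in the whole exterior.

The second way uses the equation of motion and gives the time of fall. The strong energy condition on the matter, with $\Lambda=-1/l^2$, means

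$$\mathrm{Ric}(v,v)\ge 2/l^2\quad\text{for every unit timelike } v. \tag{11}$$

Let $v$ be a unit timelike vector tangent to a surface of constant $\rho$. Extend it by parallel transport in $\rho$, and put $\alpha=a(v,v)$. By (6), $H=\partial_\rho\sigma/\sigma$ equals $a(n_+,n_-)$, so $H\ge N'>0$. Writing $v=c_+n_++c_-n_-$ with $4c_+c_-=1$, and using $Y_\pm\ge0$, we get $\alpha\ge H/2$. Equation (5) now gives

$$\partial_\rho\alpha=\mathrm{Ric}(v,v)-H\alpha\ \ge\ 2(l^{-2}-\alpha^2). \tag{12}$$

Suppose that $\alpha<1/l$ at some point. By (12), $\alpha$ then decreases towards the horizon at a rate bounded away from zero. If $\kappa>0$ this is impossible because $\alpha\ge N'/2\to\infty$. If $\kappa=0$ the horizon lies at $\rho=-\infty$, so $\alpha$ would become negative, which is also impossible. Hence $\alpha\ge1/l$.

The unit tangent of a timelike geodesic is $v+\dot\rho\,\partial_\rho$, where now $-g(v,v)=1+\dot\rho^2$ and the dot refers to the proper time $\tau$. The radial geodesic equation is $\ddot\rho=-a(v,v)$, so

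$$\frac{d}{d\tau}\arctan\dot\rho\le-\frac1l . \tag{13}$$

The proper time spent in the exterior is thus at most $\pi l$. For the solution of **[1]** with $J=0$, the radial geodesics $r=r_{\max}\cos(\tau/l)$ stay outside for a time $2l\arccos(r_+/r_{\max})$, which tends to $\pi l$ as $r_{\max}\to\infty$. This proves b).

We now drop axial symmetry. The angular momentum is no longer conserved, and light and massive particles behave differently.

&nbsp;

*a) <u>Case $m=0$, without axial symmetry</u>*

We consider a smooth exterior $\mathbb R\times\Sigma$, with $\Sigma$ a connected oriented surface, on which the Killing vector $\xi=\partial_t$ is timelike. Its metric is

$$g=u^{-2}\big[-(dt+A)^2+\bar g\,\big],\qquad u=1/|\xi|, \tag{14}$$

where $A$ is a one-form and $\bar g$ is the optical metric on $\Sigma$. Lengths, areas and derivatives on $\Sigma$ refer to $\bar g$ unless otherwise stated. The arc length is $s$, the Gauss curvature is $K$, and $dA$ is $B$ times the area form. We assume:

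(i) $\xi$ generates a bifurcate Killing horizon with surface gravity $\kappa>0$, across which $g$ is smooth. The exterior is one of its wedges, and the bifurcation circle $\mathcal S$ is the boundary of $\Sigma$.

(ii) Every curve in $\Sigma\cup\mathcal S$ that leaves all compact sets has infinite length with respect to $d\lambda=u^{-2}ds$.

Along a light ray, $\lambda$ is an affine parameter. Condition (ii) holds whenever the spatial metric $u^{-2}\bar g$ is complete at infinity and $|\xi|$ stays away from zero there. Rotation is allowed, and we saw above that $\xi$ is automatically timelike in the axisymmetric case.

Let $(e,\nu)$ be a positively oriented orthonormal frame on $\Sigma$. Null geodesics project to the magnetic geodesics $\bar\nabla_ee=B\nu$ (see the appendix of **[11]**), which we call rays. Their geodesic curvature has modulus $|B|$.

The idea of the proof is that a ray avoiding the horizon would act as a barrier for a minimization problem, while the NEC makes every solution of that problem unstable. The functional is of the "$\mu$-bubble" type **[12]**. Playing stability against an energy condition is a classical device, used in three dimensions by Ida **[13]**. The NEC was expressed through the optical metric of static spacetimes in **[14]**. What is needed here is a choice of prescribed curvature that handles both senses of propagation at once, namely (17) below.

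We first write the NEC on $\Sigma$. Let $\hat g$ be the bracket in (14), and lift $e$ orthogonally to $\partial_t$. The Kaluza-Klein formulae give

$$\widehat{\mathrm{Ric}}(\partial_t,\partial_t)=\tfrac12B^2,\qquad \widehat{\mathrm{Ric}}(e,e)=K+\tfrac12B^2,\qquad \widehat{\mathrm{Ric}}(\partial_t,e)=-\tfrac12\partial_\nu B .$$

For the null vectors $n=\partial_t\pm e$ one also has $\hat\nabla^2u(n,n)=\bar\nabla^2u(e,e)\pm B\,\partial_\nu u$. In three dimensions the conformal rescaling (14) gives $\mathrm{Ric}(n,n)=\widehat{\mathrm{Ric}}(n,n)+u^{-1}\hat\nabla^2u(n,n)$. Therefore

$$u\,\mathrm{Ric}(n,n)=\bar\nabla^2u(e,e)+(K+B^2)u\mp u^2\partial_\nu(B/u). \tag{15}$$

Using both signs, the NEC becomes

$$\bar\nabla^2u(e,e)+(K+B^2)u\ \ge\ u^2\,|\partial_\nu(B/u)| . \tag{16}$$

For $\epsilon>0$ define

$$b=u\sqrt{(B/u)^2+\epsilon^2}. \tag{17}$$

Then $b>|B|$, $b^2=B^2+\epsilon^2u^2$ and $|\partial_\nu(b/u)|\le|\partial_\nu(B/u)|$. Thus (16) implies the strict inequality

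$$\bar\nabla^2u(e,e)+(K+b^2)u-u^2\partial_\nu(b/u)\ \ge\ \epsilon^2u^3 . \tag{18}$$

This holds even where the NEC is saturated.

Next we examine the neighbourhood of the horizon. In normal coordinates $(T,X)$ about $\mathcal S$ one has $\xi=\kappa(X\partial_T+T\partial_X)$, and $f=|\xi|^2$ equals $\kappa^2(X^2-T^2)$ up to terms of third order. By stationarity it suffices to work at $T=0$. There a null geodesic with tangent $p$, normalized by $p^T=1$, has

$$E=-g(\xi,p)=\kappa X+O(X^2),\qquad \dot f=2\kappa^2Xp^X+O(X^2),\qquad \ddot f=2\kappa^2\big[(p^X)^2-1\big]+O(X).$$

Put $y=\ln|\xi|$. Since $\dot s=E/f$, we have $y_s=\dot f/2E$ and $y_{ss}=f\ddot f/2E^2$. Hence $y_s$ is bounded and

$$y_{ss}=y_s^2-\kappa^2+O(|\xi|). \tag{19}$$

Let $C_\delta$ be the collar $|\xi|\le\delta$ adjoining $\mathcal S$. Fix $\delta$ so small that the error in (19) is less than $\kappa^2/2$ on $C_{2\delta}$. Two facts follow.

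First, a ray that meets $C_{2\delta}$ reaches the horizon. Indeed, follow it in a direction in which $y_s\le0$. By (19), $y_s$ falls to $-\kappa/2$ and never rises above that value again. So $|\xi|$ decays exponentially in $s$, and the affine length $\int|\xi|^2ds$ is finite.

Second, let $k$ be the curvature of the boundary curve of $C=C_\delta$, taken with respect to the outward normal. We use throughout the convention $\bar\nabla_ee=k\nu$, with $\nu$ the chosen normal. The two rays tangent to this curve at a point have $y_{ss}=|\bar\nabla y|(\pm B-k)$, which is negative by (19). Thus $k>|B|$, and we can fix $\epsilon$ so small that

$$k>b\quad\text{on }\partial C. \tag{20}$$

To prove c) it remains to show that every inextendible ray meets $C_{2\delta}$. Suppose that one does not, and let $\Gamma$ be its closure in $\Sigma$. Then $\Gamma$ is disjoint from $C$. By continuous dependence on initial data, each point of $\Gamma$ is the midpoint of an arc of a ray contained in $\Gamma$, whose length can be taken uniform on compact sets.

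Fix a path $\Pi$ from $\partial C$ to $\Gamma$, and take $R\ge2$. By (ii), the points outside the interior of $C$ at $\lambda$-distance at most $R$ from $\Pi$ form a compact set. Choose a compact region $D$, bounded by $\partial C$ and by a smooth outer boundary, which contains this set away from the outer boundary. Let $D^\circ$ be $D$ without its outer boundary. Let $\Gamma_\eta$ be the $\eta$-neighbourhood of $\Gamma$, with $\eta$ small depending on $D$ and $\epsilon$. We minimize

$$F(\Omega)=\mathrm{length}(\partial\Omega)+\int_{\Omega\setminus C}b \tag{21}$$

over the sets of finite perimeter with $C\subset\Omega\subset(C\cup D)\setminus\Gamma_\eta$. The set $C$ itself is admissible. A minimizer $\Omega$ exists by compactness and lower semicontinuity of the perimeter.

We claim that, inside $D^\circ$, $\partial\Omega$ touches neither $\partial\Gamma_\eta$ nor $\partial C$.

Let $z\in\partial\Gamma_\eta\cap D^\circ$. Let $d$ be the distance to the arc of ray centred at a point of $\Gamma$ nearest to $z$. On a small disc about $z$ the function $j=\eta-d$ is smooth, $j(z)=0$, and $\{j>0\}\subset\Gamma_\eta$. Its level curves are parallels of a ray, so their curvature has modulus $|B|+O(\eta)$, uniformly on $D$. Since $b>|B|$, for small $\eta$ the unit field $Z=\bar\nabla j/|\bar\nabla j|$ satisfies

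$$\mathrm{div}\,Z+b>0 \tag{22}$$

on the disc. In coordinates $\zeta$ centred at $z$, replace $j$ by $j+\mu(\mu'-|\zeta|^2)$. Take $\mu>0$ so small that (22) persists. Take $\mu'>0$ small and generic, so that the new zero level meets $\partial\Omega$ in a set of zero length. The set $U$ where the new function is positive contains $z$. Also $\Omega\cap U$ lies in $|\zeta|^2<\mu'$, away from the edge of the disc. The outward normal of $U$ is $-Z$ and $|Z|=1$, so the divergence theorem on $\Omega\cap U$ gives

$$F(\Omega)-F(\Omega\setminus U)\ \ge\ \int_{\Omega\cap U}(\mathrm{div}\,Z+b). \tag{23}$$

By minimality, $\Omega\cap U$ has zero area. Thus $\partial\Omega$ avoids a neighbourhood of $z$.

At a point of $\partial C$ the same argument applies to the complement of $\Omega$, with $j=\delta-|\xi|$ and with $b$ replaced by $-b$. There $\mathrm{div}\,Z=k$, so (22) is just (20). This proves the claim.

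Near each point of $\partial\Omega\cap D^\circ$, then, $\Omega$ minimizes (21) without constraint. We use the standard regularity theorem: a set that locally minimizes perimeter plus the integral of a smooth function, in ambient dimension at most seven, has a smooth embedded boundary **[15]**. With $\nu$ the outward normal, the first and second variations of (21) give

$$k=b,\qquad \int\big(\psi_s^2-Q\psi^2\big)\,ds\ge0,\qquad Q=K+b^2-\partial_\nu b, \tag{24}$$

for every Lipschitz function $\psi$ of compact support on this curve.

Along the curve, $u_{ss}=\bar\nabla^2u(e,e)+b\,\partial_\nu u$. Therefore (18) says precisely that $u_{ss}+Qu\ge\epsilon^2u^3$. Putting $\psi=u\chi$ in (24), integrating by parts and using $ds=u^2d\lambda$, we obtain

$$\int\Big(\frac{d\chi}{d\lambda}\Big)^2d\lambda\ \ge\ \epsilon^2\int u^6\chi^2\,d\lambda . \tag{25}$$

The path $\Pi$ starts inside $\Omega$ and ends outside it, so it meets $\partial\Omega$. Consider the component of $\partial\Omega\cap D^\circ$ through a meeting point. If it is closed, $\chi=1$ contradicts (25).

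Otherwise it leaves every compact subset of $D^\circ$ in both directions. Measuring $\lambda$ from the meeting point, it therefore contains the interval $|\lambda|\le R$. Let $u_0>0$ be the minimum of $u$ over the points outside the interior of $C$ within $\lambda$-distance $1$ of $\Pi$. The choice $\chi=\max(0,1-|\lambda|/R)$ gives

$$\frac2R\ \ge\ \frac12\,\epsilon^2u_0^6 . \tag{26}$$

Neither $\epsilon$ nor $u_0$ depends on $R$, so (26) fails for large $R$. This proves c).

Some consequences are immediate. There are no light rings of any shape. No ray stays in a compact part of $\Sigma$ for all future time, since a limit of its segments would stay there for all time. Every ray sent in from infinity is absorbed. In particular, no null geodesic joins two points of an anti-de Sitter boundary through the exterior. Such geodesics produce the bulk-cone singularities of boundary correlators, and their absence for the vacuum BH was noted in **[16]**.

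The assumption $\kappa>0$ cannot be dropped, because the extremal rotating BH has circular photon orbits at every radius **[3]**. We do not know whether the assumption that $\xi$ is timelike can be dropped when there is no axial symmetry.

&nbsp;

*b) <u>Case $m>0$, without axial symmetry</u>*

We now construct the example announced in d), starting from a metric (2) with $\omega=0$. Its Ricci tensor is diagonal. By (5) and (8b), the NEC is equivalent to $r''\le0$ and $W'\ge0$, where $W=\frac12r^3(N^2/r^2)'$.

Choose a positive concave $r(x)$ and a positive non-decreasing $W(x)$, with $r'=1$ and $W=M$ for large $x$, and with $r''<0<W'$ at some $x_0>0$. Set

$$N^2=2r^2\int_0^x\frac{W}{r^3}\,dx. \tag{27}$$

This is a BH with $\kappa=W(0)/r(0)>0$. For large $x$ it has $N^2=r^2/l^2-M$, with $l$ a constant. It obeys the NEC, and does so strictly near $x_0$.

On a small disc centred at a point with $x=x_0$, write the spatial metric as $q=e^{2w}(dz_1^2+dz_2^2)$. For a static metric $-N^2dt^2+q$, the NEC says that $\nabla_q^2N+NK_q\,q$ is non-negative. In these coordinates that tensor is the matrix

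$$\mathcal M=\partial^2N-N(\Delta w)\,I-\partial w\otimes\partial N-\partial N\otimes\partial w+(\partial w\cdot\partial N)\,I, \tag{28}$$

where all derivatives are Euclidean. For our background, $\mathcal M\ge cI$ on the disc for some $c>0$.

Let $\varphi(\zeta)$ be smooth, supported in $|\zeta|<1$, and equal to $-\partial N(0)\cdot\zeta+|\zeta|^2$ near $\zeta=0$. Let $\theta(z)$ be a cutoff supported in the disc and equal to $1$ near $z=0$. With $\zeta=z/\varepsilon$, define

$$\tilde N=N+\varepsilon\,\varphi(\zeta),\qquad \tilde w=w-\varepsilon\beta\,\theta(z)\ln(1+|\zeta|^2). \tag{29}$$

Where $\theta=1$,

$$-\Delta(\tilde w-w)=\frac{4\beta}{\varepsilon(1+|\zeta|^2)^2},\qquad |\partial(\tilde w-w)|=\frac{2\beta|\zeta|}{1+|\zeta|^2}. \tag{30}$$

We choose first $\beta$, then a large number $R_0$, and finally a small $\varepsilon$. There are four regions to check.

1. For $|\zeta|\le1$, we have $\tilde{\mathcal M}\ge\varepsilon^{-1}(\partial_\zeta^2\varphi+\beta NI)-O(1)$. This is positive if $\beta\min N>\max\|\partial_\zeta^2\varphi\|$ and $\varepsilon$ is small.

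2. For $1\le|\zeta|\le R_0$, we have $\tilde N=N$. The positive term of order $1/\varepsilon$ in (30) dominates the remaining terms, which are bounded.

3. For $|\zeta|\ge R_0$ and $\theta=1$, the Laplacian term has the favourable sign. The gradient terms change by $O(\beta/R_0)$, which is less than $c$ if $R_0$ is large.

4. Where $\theta\ne1$, the perturbation and its first two derivatives are $O(\varepsilon|\ln\varepsilon|)$.

The new static metric therefore obeys the NEC everywhere, and it agrees with the old one outside the disc. At $z=0$ we have $\partial\tilde N=0$ and $\partial^2\tilde N=\partial^2N+(2/\varepsilon)I>0$, so $\tilde N$ has a strict local minimum there.

A particle of energy $E$ can only visit points where $m\tilde N\le E$. Hence every particle that starts near $z=0$ with small velocity stays near $z=0$ for ever. This proves d). The same spacetime satisfies (i) and (ii), so it holds massive particles in stable orbits while trapping no light.

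&nbsp;

Finally, we return to the charged BH, which was discussed briefly in **[2]** and left open in **[3]**. The static Einstein-Maxwell solution has

$$N^2=\frac{r^2}{l^2}-M-\frac{Q^2}{2}\ln\frac{r}{r_0}, \tag{31}$$

where $Q$ now denotes the charge. The rotating solution **[17]** is obtained from it by a boost in the $(t,\phi)$ plane, and not by adding the logarithm to the rotating vacuum lapse. Outside the outer horizon one has $N^2<r^2/l^2$ in (31). The boosted circles are therefore spacelike, and the metric is of the form (2).

A three-dimensional Maxwell field, with dual vector $\mathcal F_\mu$, gives $\mathrm{Ric}_{\mu\nu}=-2l^{-2}g_{\mu\nu}+c_0\,\mathcal F_\mu\mathcal F_\nu$ with $c_0>0$. Both (1) and (11) then hold. Consequently every neutral massive particle falls into the charged rotating BH within a proper time $\pi l$, including in the extremal case.

The sign of the logarithm matters. With the opposite sign, which is the one printed in **[2,3]**, the NEC fails. The function $N^2/r^2$ then rises above its limiting value $1/l^2$ and has a maximum outside the horizon, which is a light ring. The energy condition therefore cannot be omitted.

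&nbsp;
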